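\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title{Normal forms for group extensions\\ over infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs for the two main results of Diekert and Myasnikov on the
extension $\Ext(A,G)$ of a group $G$ by non-Archimedean words. The group $G$
embeds into $\Ext(A,G)$. If $G$ is finitely generated and $A=\Z[t]$, then all
finitely generated subgroups of $\Ext(A,G)$ have a decidable Word Problem if
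and only if membership in each cyclic subgroup of $G$ is decidable. Both
results come from one normal form theorem, which is proved with a terminating
rewriting system having a single kind of overlap.
\end{abstract}

\section{Introduction}

This paper is about the group $\Ext(A,G)$ which Diekert and Myasnikov
\cite{DM} built from a group $G$ and from words whose lengths lie in a
discretely ordered abelian group $A$. Such words go back to Myasnikov,
Remeslennikov, and Serbin \cite{MRS}, who used them to represent Lyndon's
group $F^{\Z[t]}$ inside a partial monoid. The construction in \cite{DM}
starts with an arbitrary group and has a total multiplication. It imposes the
relations of $G$, together with $u\ov u=1$ for all words $u$ in which no
non-empty finite factor is trivial in $G$.

The first main result of \cite{DM} is that $G$ survives in this quotient. It
is derived there from the confluence of a non-terminating rewriting system,
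which takes a long analysis of overlapping derivations. The second main result
characterizes the finitely generated groups $G$ for which the Word Problem is
decidable in all finitely generated subgroups of $\Ext(\Z[t],G)$: the Cyclic
Membership Problem ``$u\in\gen{g}$?'' has to be decidable for each fixed
$g\in G$. The algorithm needs the confluence theorem, a preprocessing of the
generators by seven rules, and several nested inductions. We are not aware of
other proofs. Here we obtain both results in full generality, see
Corollaries~\ref{cor:embed} and~\ref{cor:main}.

The idea is to add one degree at a time, and to regard everything of smaller
degree as a group $H$ which is already understood. A new word is a product of
\emph{blocks}, whose lengths have leading coefficient $1$. We identify two
products if they agree after moving short ends of blocks into $H$. After this
identification, cancellation of adjacent blocks terminates, and its only
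overlap is resolved in one line. This gives normal forms and the embedding.
Whether two given blocks cancel across an element of $H$ is a membership
question for a coset of a finitely generated abelian group. Normal forms
reduce such a question to finitely many questions of smaller degree, and in
degree $0$ it is the Cyclic Membership Problem. The generators need no
preprocessing.

Several ingredients have earlier sources. Words with leading coefficient $1$,
the role of periods, and the test word in Theorem~\ref{thm:nec} are taken from
\cite{DM}. Theorem~\ref{thm:nf} is modeled on Britton's Lemma \cite{Br} and on
Stallings' theorem for pregroups \cite{St}; for a treatment of pregroups by
rewriting see \cite{DDM}. Lemma~\ref{lem:eff} follows the usual solution of
the Word Problem in HNN extensions \cite{LS}. Splitting along the top degree
is familiar for groups acting freely on $\Z^n$-trees, from Bass \cite{Ba} and
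from Kharlampovich, Myasnikov, Remeslennikov, and Serbin \cite{KMRS}. The
latter paper uses pregroups and obtains HNN extensions over abelian subgroups.
Our contribution is to carry out such a splitting directly on the presentation
of $\Ext(A,G)$, where torsion occurs and $G$ is arbitrary.

None of these results is assumed. The only tool we quote is Newman's Lemma.
The final section, which is not needed for the main results, recovers the
confluence theorem of \cite{DM} as a consequence.

\section{Rewriting and non-Archimedean words}

\subsection{Rewriting relations}

Let $\to$ be a binary relation on a set. The \emph{descendants} of $x$ are the
elements reached from $x$ in zero or more steps, and $x$ is
\emph{irreducible} if no step applies to it. The relation is \emph{confluent}
if any two descendants of an element have a common descendant. Equivalently,
any two elements in the same class of the equivalence relation generated by
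$\to$ have one. It is \emph{locally confluent} if $y\leftarrow x\to z$ implies
that $y$ and $z$ have a common descendant. It is \emph{terminating} if there
is no infinite sequence of steps.

\begin{proposition}[Newman \cite{Ne}]\label{newman}
If $\to$ is terminating and locally confluent, then each class of the
equivalence relation generated by $\to$ contains exactly one irreducible
element.
\end{proposition}

\subsection{Words}

As in \cite{DM}, let $A=\bigoplus_{i\in\Omega}\Z t_i$, where $\Omega$ is a set
of ordinals containing $0$. The \emph{degree} of $\alpha=\sum n_it_i\neq0$ is
the largest $i$ with $n_i\ne0$, and $\alpha$ is positive if this coefficient
is positive. We put $\deg 0=-\infty$ and identify $t_0$ with $1$. The elements
of degree less than $d$ form a convex subgroup $A_{<d}$.

Fix a group $G$ and a generating set $\Gamma\subseteq G\setminus\{1\}$ which
is closed under $a\mapsto\ov a=a^{-1}$. A \emph{word} is a map
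$w:[1,\alpha]\to\Gamma$ with $0\le\alpha\in A$. Its length is $|w|=\alpha$,
and its degree is $\deg\alpha$. Words form a monoid $W$ under concatenation,
and the finite words form the submonoid $\Gamma^*$. We obtain $\ov w$ by
reversing $w$ and inverting each letter.

A word is \emph{reduced} ($G$-reduced in \cite{DM}) if none of its non-empty
finite factors represents $1$ in $G$. It is \emph{cyclically reduced} if all
its positive powers are reduced. Let $R$ be the set of reduced words, and let
$R^*$ be the submonoid of $W$ generated by $R$. Both sets are closed under
taking factors and under $w\mapsto\ov w$.

\section{The group $\Ext(A,G)$ and its degrees}

Let $\MM$ be the quotient of $W$ by the relations $u\ov u=1$ for $u\in R$, and
$f=1$ for all $f\in\Gamma^*$ which are trivial in $G$. (In \cite{DM} the two
families are combined into one.) The group $\Ext=\Ext(A,G)$ is defined as the
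image of $R^*$ in $\MM$.

\begin{lemma}\label{lem:pres}
No word outside $R^*$ equals $1$ in $\MM$. As a monoid, $\Ext$ is presented by
generators $[u]$ for $u\in R$ and the relations
\begin{enumerate}[\rm(R1)]
\item $[u][v]=[uv]$, if $uv\in R$;
\item $[u][\ov u]=1$;
\item $[a_1]\cdots[a_n]=1$, if $a_i\in\Gamma$ and $a_1\cdots a_n=1$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of each relation of $\MM$ lie in $R^*$, and $R^*$ is closed under
factors. So a derivation which meets $R^*$ stays in $R^*$. This gives the
first claim, and it shows that $\Ext$ is the quotient of $R^*$ by the same
relations. Two factorizations of a word into reduced words have a common
refinement. Hence $R^*$ is presented by (R1) and by the triviality of the
empty word, which follows from (R1) and (R2).
\end{proof}

For $d\in\Omega$ let $\Ext_d$ be the group presented by the generators of
degree at most $d$ and those relations (R1)--(R3) which involve only these
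generators. For $d>0$ define $\Ext_{<d}$ in the same way. Then $\Ext_0=G$.
Every relation involves finitely many generators. Therefore $\Ext_{<d}$ is the
direct limit of the $\Ext_e$ with $e<d$, and $\Ext$ is the direct limit of all
$\Ext_d$. We do not know yet that the maps between these groups are injective.

\section{A convergent system on blocks}\label{sec:blocks}

Fix $0<d\in\Omega$ and put $H=\Ext_{<d}$. A word is \emph{short} if its degree
is less than $d$. Up to and including Theorem~\ref{thm:nf} we assume:
\begin{equation}\tag{H}\label{hyp}
[p]\neq1\text{ in }H\text{ for every non-empty short reduced word }p.
\end{equation}
In particular, different short prefixes of a reduced word are different in
$H$. The assumption will be removed in Corollary~\ref{cor:embed}.

\subsection{Trimming}

A \emph{block} is a reduced word with length in $t_d+A_{<d}$. Take a new
letter $s_u$ for each block $u$. Let $F$ be the free product of $H$ with the
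free monoid on these letters. Its elements are the \emph{expressions}
\[
h_0\,s_{u_1}h_1\cdots s_{u_n}h_n\qquad(h_i\in H),
\]
and $n$ is called the \emph{size}. The \emph{value} of an expression is its
image in $\Ext_d$ under $s_u\mapsto[u]$.

A \emph{trimming} of an expression is obtained by replacing each occurrence of
a letter $s_u$ by some $[p]\,s_w\,[q]$, where $u=pwq$ and $w$ is a block. The
words $p$ and $q$ are necessarily short, and they may be empty. A trimming of
a trimming is a trimming.

Every reduced word $x$ of degree at most $d$ has a \emph{decomposition}
$x=p_0u_1p_1\cdots u_np_n$ into blocks $u_i$ and short words $p_i$. If
$\deg x=d$, we can take all $p_i$ empty. The decomposition defines the
expression $[p_0]s_{u_1}[p_1]\cdots s_{u_n}[p_n]$. Here $n$ is the coefficient
of $t_d$ in $|x|$, and $u_i$ starts at a position in $(i-1)t_d+A_{<d}$ and
ends at a position in $it_d+A_{<d}$. Consequently the $i$-th blocks of two
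decompositions of $x$ intersect in a block. Trimming to these intersections
shows:
\begin{equation}\label{common}
\text{The expressions of two decompositions of $x$ have a common trimming.}
\end{equation}

Write $x\approx y$ if the expressions $x$ and $y$ have a common trimming. By
\eqref{common}, applied to each block, any two trimmings of one expression
have a common trimming. So $\approx$ is transitive, and it is a congruence on
$F$. It preserves size and value, and on $H$ it is equality. By definition,
$hs_v\approx s_uk$ holds for $h,k\in H$ if and only if there are a block $w$
and factorizations with
\begin{equation}\label{match}
v=pwq,\qquad u=p'wq',\qquad h[p]=[p'],\qquad [q]=[q']k.
\end{equation}

\begin{lemma}\label{lem:unique}
If $k,k'\in H$ and $s_uk\approx s_uk'$, then $k=k'$.
\end{lemma}

\begin{proof}
A common trimming gives $u=pwq=p'wq'$ with $[p]=[p']$ and $[q]k=[q']k'$. Now
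\eqref{hyp} yields $p=p'$. Hence $q=q'$ and $k=k'$.
\end{proof}

\subsection{Cancellation}

For blocks $u,v$ and $h,k\in H$ we introduce the \emph{cancellation} rule
\begin{equation}\label{rule}
s_u\,h\,s_v\longrightarrow k\qquad\text{if}\qquad hs_v\approx s_{\ov u}\,k.
\end{equation}
It may be applied inside any expression, and it preserves values. By
Lemma~\ref{lem:unique} the left-hand side determines $k$. The
anti-automorphism of $F$ given by $h\mapsto h^{-1}$ and $s_u\mapsto s_{\ov u}$
respects $\approx$. So the condition in \eqref{rule} is equivalent to
\begin{equation}\label{mirror}
s_u\,h\approx k\,s_{\ov v}.
\end{equation}

\begin{lemma}\label{lem:conv}
Cancellation induces a terminating and locally confluent relation on
$F/{\approx}$. An expression is irreducible if and only if its class is.
\end{lemma}

\begin{proof}
Let $u=pu'q$ and $v=p'v'q'$ with blocks $u',v'$. Then $s_uhs_v$ is trimmed to
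$[p]\,s_{u'}\,[q]h[p']\,s_{v'}\,[q']$. Since $\approx$ is a congruence,
\[
hs_v\approx s_{\ov u}\,k
\quad\Longleftrightarrow\quad
[q]h[p']\,s_{v'}\approx s_{\ov{u'}}\,[p]^{-1}k[q']^{-1}.
\]
Thus one of the two expressions cancels to $k$ if and only if the other does.
It follows that cancelling the $i$-th against the $(i+1)$-st block is a
well-defined partial map on $F/{\approx}$. It decreases the size, which gives
termination.

Cancellations of disjoint pairs commute. The only other conflict occurs in a
factor $s_uhs_vh's_w$ with $s_uhs_v\to k$ and $s_vh's_w\to k'$. By
\eqref{rule} and \eqref{mirror} the two results lie in the same class:
\[
k\,h's_w\;\approx\;k\,s_{\ov v}\,k'\;\approx\;s_uh\,k'.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nf}
Assume \eqref{hyp}.
\begin{enumerate}[\rm 1.]
\item Every element of $\Ext_d$ is the value of an irreducible expression,
which is unique up to $\approx$. In particular, $H$ embeds into $\Ext_d$, and
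the value of an irreducible expression of positive size is not in $H$.
\item If $u_1,\dots,u_n$ are blocks and the word $u_1\cdots u_n$ is reduced,
then $s_{u_1}\cdots s_{u_n}$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Existence follows from termination. Let $\equiv$ be the equivalence
relation on $F$ generated by $\approx$ and cancellation; it is a congruence.
Map each generator $[x]$ of $\Ext_d$ to the class in $F/{\equiv}$ defined by a
decomposition of $x$. By \eqref{common} the choice does not matter. This map
respects (R1), because decompositions can be concatenated. It respects (R2),
because $s_us_{\ov u}\to1$ and because (R2) holds in $H$. It respects (R3),
which holds in $H$. We obtain a homomorphism $\Ext_d\to F/{\equiv}$. It sends
the value of an expression to the class of that expression, since it does so
for the generators $[p]$ and $s_u$ of $F$. So expressions with equal values
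are congruent under $\equiv$. Uniqueness now follows from
Lemma~\ref{lem:conv} and Proposition~\ref{newman}.

2. Suppose that $uv$ is reduced and $s_v\approx s_{\ov u}\,k$. By
\eqref{match} we have $v=pwq$ and $\ov u=p'wq'$ with $[p]=[p']$. So $uv$ has
the factor $\ov w\,\ov{p'}\,p\,w$. The word $\ov{p'}p$ is short, reduced, and
trivial in $H$. By \eqref{hyp} it is empty. Then $uv$ has the factor
$\ov ww$, which is not reduced. This is a contradiction.
\end{proof}

\begin{corollary}[{\cite[Cor.~5.5]{DM}}]\label{cor:embed}
The group $G$ embeds into $\Ext(A,G)$. More precisely, the groups $\Ext_d$
form an ascending chain of subgroups with union $\Ext$, and $[u]\ne1$ for
every non-empty reduced word $u$. Thus \eqref{hyp} always holds.
\end{corollary}

\begin{proof}
We show by transfinite induction that $\Ext_e$ embeds into $\Ext_d$ for
$e\le d$, and that non-empty reduced words of degree at most $d$ are
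non-trivial in $\Ext_d$. For $d=0$ this is the definition of being reduced.
For $d>0$ the direct limit $\Ext_{<d}$ is an ascending union by induction, and
so \eqref{hyp} holds. By Theorem~\ref{thm:nf} the group $\Ext_{<d}$ embeds
into $\Ext_d$, and reduced words of degree $d$ lie outside $\Ext_{<d}$. This
completes the induction. Finally, pass to the direct limit $\Ext$.
\end{proof}

\section{Periods over $A=\Z[t]$}

In this section and the next one, $A=\Z[t]$ and $t_d=t^d$. For $d\ge1$ we
then have $H=\Ext_{d-1}$ and $A_{<d}\cong\Z^d$. A \emph{ladder} in $\Ext_d$ is
a product of cyclic subgroups
\[
\gen{[r_0]}\,\gen{[r_1]}\cdots\gen{[r_d]},
\]
where each $r_i$ is either empty or a cyclically reduced word of degree $i$.
For example, $\{1\}$ is a ladder.

For a block $v$ of degree $d\geq1$ consider
\[
Q(v)=\set{(h,k)\in H\times H}{hs_v\approx s_vk}.
\]
This is a subgroup of $H\times H$, because $\approx$ is a congruence. Let
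$P(v)\le H$ be its projection to the first coordinate. By
Lemma~\ref{lem:unique} the projection $Q(v)\to P(v)$ is an isomorphism.

\begin{lemma}\label{lem:periods}
The group $P(v)$ is isomorphic to a subgroup of $\Z^d$, and it is conjugate in
$H$ to a ladder in $H$.
\end{lemma}

\begin{proof}
For $0\le\alpha\in A_{<d}$ let $v_\alpha\in H$ be the element given by the
prefix of $v$ of length $\alpha$. These elements are pairwise different. Let
$h\in P(v)$. By \eqref{match} we have $v=pwq=p'wq'$ with $h[p]=[p']$. Put
$\delta=|p'|-|p|$. Comparing the two occurrences of $w$, we find
\begin{equation}\label{shift}
h\,v_\alpha=v_{\alpha+\delta}\quad\text{and}\quad v(\alpha)=v(\alpha+\delta)
\qquad\text{for all sufficiently large }\alpha\in A_{<d},
\end{equation}
namely for $\alpha>|p|$. The first equation shows that $h$ and $\delta$
determine each other, and that $h\mapsto\delta$ is a homomorphism. So $P(v)$
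embeds into $A_{<d}$.

For $0\le i<d$ choose in the image an element $\delta_i$ of degree $i$ with
least positive leading coefficient. Put $\delta_i=0$ if the image has no
element of degree $i$. The $\delta_i$ generate the image. Hence their
preimages $h_i$ satisfy $P(v)=\gen{h_0}\cdots\gen{h_{d-1}}$. Fix
$\alpha\in A_{<d}$ from which on \eqref{shift} holds for all $h_i$. Let $r_i$
be the factor of $v$ on the interval $[\alpha+1,\alpha+\delta_i]$. The first
equation in \eqref{shift} gives $v_\alpha^{-1}h_iv_\alpha=[r_i]$. The second
shows that all positive powers of $r_i$ are factors of $v$, so they are
reduced. Thus $v_\alpha^{-1}P(v)v_\alpha$ is a ladder.
\end{proof}

\section{The Word Problem}

In this section $\Gamma$ is finite. A subset $L$ of a group $K$ is
\emph{decidable in $K$} if for each finite $X\subseteq K$ some algorithm
decides whether a given product of elements of $X$ lies in $L$. As in
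\cite{DM}, the algorithm may depend on $L$ and $X$ in a non-effective way.
Translates $gLg'$ and finite unions of decidable sets are decidable. The set
$\{1\}$ is decidable in $K$ if and only if all finitely generated subgroups of
$K$ have a decidable Word Problem. For $K=G$ it is enough to consider
$X=\Gamma$.

\subsection{Cyclic membership is necessary}

\begin{theorem}\label{thm:nec}
If $\{1\}$ is decidable in $\Ext$, then every cyclic subgroup $\gen g$ of $G$
is decidable in $G$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:embed} the Word Problem of $G$ is decidable. So we may
assume that $g$ has infinite order. Let $z\in\Gamma^*$ be a shortest word
which represents a conjugate of some $g^m$ with $m\neq0$.

The word $z$ is cyclically reduced. Indeed, a non-empty factor of a power of
$z$ has the form $y^nf$, where $y$ is a cyclic shift of $z$, $n\ge0$, and $f$
is a prefix of $y$ with $|f|<|y|$. Suppose $y^nf=1$ in $G$. If $n>0$, then $f$
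represents a conjugate of $g^{-mn}$. If $n=0$, then we can delete $f$ from
$y$. Both cases contradict the choice of $z$.

Hence the word $v=[zzz\cdots)(\cdots zzz]$ of length $t$ is a block of degree
$1$. Its centralizer $C=\set{h\in G}{h[v]=[v]h}$ is decidable in $G$ by
hypothesis. We have $z\in C$, since $zv=vz$ as words. For $h\in C$ the
irreducible expressions $hs_v$ and $s_vh$ have the same value, so $h\in P(v)$
by Theorem~\ref{thm:nf}. By Lemma~\ref{lem:periods} the group $C$ is therefore
infinite cyclic, say $C=\gen c$ and $z=c^j$ in $G$.

To decide whether $h\in\gen z$, test whether $h\in C$. If so, search for $i$
with $h=c^i$, and check whether $j$ divides $i$. Finally, $\gen{g^m}$ is a
conjugate of $\gen z$, and $\gen g$ is a finite union of cosets of
$\gen{g^m}$.
\end{proof}

\subsection{Cyclic membership is sufficient}

\begin{lemma}\label{lem:eff}
Let $d\ge1$, and assume that all ladders in $H=\Ext_{d-1}$ are decidable in
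$H$. For each finite $X\subseteq\Ext_d$ there are a finite set $Y\subseteq H$,
a finite set $B$ of blocks, and an algorithm which transforms any product of
elements of $X$ into an irreducible expression with that value, written over
$Y\cup\set{s_u}{u\in B}$.
\end{lemma}

\begin{proof}
Fix an expression for each element of $X$. Collect their blocks in $B$ and
their factors from $H$ in $Y$. Cancellation creates no new blocks, so only
pairs $u,v\in B$ matter. For such a pair put
\[
C(u,v)=\set{(h,k)\in H\times H}{hs_v\approx s_{\ov u}\,k}.
\]
If this set contains some $(h_0,k_0)$, then
$s_{\ov u}\approx h_0s_vk_0^{-1}$, and therefore $C(u,v)=(h_0,k_0)\,Q(v)$. The
group $Q(v)$ is finitely generated by Lemma~\ref{lem:periods}. Add to $Y$ the
elements $h_0,k_0$ and the coordinates of finitely many generators of $Q(v)$,
and close $Y$ under inverses. These finite data, and the list of pairs with
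$C(u,v)=\emptyset$, are built into the algorithm.

Consider a factor $s_uhs_v$ with $C(u,v)\neq\emptyset$, where $h$ is written
over $Y$. It cancels if and only if $h\in h_0P(v)$. We can decide this,
because $h_0P(v)$ is a two-sided translate of a ladder by
Lemma~\ref{lem:periods}. If it cancels, we enumerate $C(u,v)$ as pairs of
words over $Y$ until the first coordinate equals $h$. Equality can be tested,
because $\{1\}$ is a ladder. We replace the factor by the second coordinate,
and we repeat until no cancellation applies.
\end{proof}

\begin{theorem}\label{thm:suff}
If every cyclic subgroup of $G$ is decidable in $G$, then for all $d$ every
ladder in $\Ext_d$ is decidable in $\Ext_d$.
\end{theorem}

\begin{proof}
For $d=0$ a ladder is a cyclic subgroup of $G$. Let $d\ge1$ and write the
ladder as $L=L'\gen{[r]}$, where $L'$ is a ladder in $H$ and $r=r_d$. Let
$X\subseteq\Ext_d$ be finite; we may assume $[r]^{\pm1}\in X$. By induction
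Lemma~\ref{lem:eff} applies. For an input $x$ compute an irreducible
expression, and let $n$ be its size.

Suppose $x\in L'[r]^m$. If $r$ is empty, we may take $m=0$. Otherwise
$r^{|m|}$ and $\ov r^{\,|m|}$ are reduced products of at least $|m|$ blocks,
and Theorem~\ref{thm:nf} yields $|m|\le n$. Hence
\[
x\in L\quad\Longleftrightarrow\quad
x\,[r]^{-m}\in L'\ \text{ for some $m$ with }|m|\le n.
\]
For each such $m$ compute an irreducible expression for $x[r]^{-m}$. If its
size is positive, then the element is not in $H$, hence not in $L'$.
Otherwise we have a word over $Y$, and membership in $L'$ is decidable by
induction.
\end{proof}

\begin{corollary}[{\cite[Cor.~8.5]{DM}}]\label{cor:main}
For $A=\Z[t]$ and a group $G$ with finite generating set $\Gamma$, the
following are equivalent.
\begin{enumerate}[\rm i.)]
\item For each $g\in G$ the problem ``$u\in\gen g$?'' with input
$u\in\Gamma^*$ is decidable.
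\item Every finitely generated subgroup of $\Ext(A,G)$ has a decidable Word
Problem.
\item For each finite $\Delta\subseteq W$ the problem ``$w=1$ in $\MM$?'' with
input $w\in\Delta^*$ is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
Every finitely generated subgroup of $\Ext$ lies in some $\Ext_d$. So
Theorem~\ref{thm:suff} for the ladder $\{1\}$ shows that i.) implies ii.).
The converse is Theorem~\ref{thm:nec}. Condition ii.) is the case
$\Delta\subseteq R^*$ of iii.). This case suffices: an input which uses a word
of $\Delta\setminus R^*$ lies outside $R^*$, and it differs from $1$ by
Lemma~\ref{lem:pres}.
\end{proof}

\begin{remark}\rm
Under condition i.) we can also compute a representing word of least degree,
as in \cite[Thm.~8.3]{DM}. Apply Lemma~\ref{lem:eff}. If a block remains, then
the least degree is $d$ by Theorem~\ref{thm:nf}. Otherwise continue with the
finite set $Y$ in $\Ext_{d-1}$. In degree $0$ use the Word Problem of $G$.
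\end{remark}

\section{Confluence of the original rewriting system}

Let $A$ and $\Gamma$ be arbitrary again. Let
$S_0\subseteq\Gamma^*\times\Gamma^*$ be a confluent string rewriting system
which defines $G$ and for which the empty word is irreducible. The system on
$W$ studied in \cite{DM} is
\[
S=S_0\cup\set{u\ov u\to1}{u\in R\text{ is infinite}}.
\]

\begin{corollary}[{\cite[Thm.~5.3]{DM}}]
The system $S$ is confluent on $W$.
\end{corollary}

\begin{proof}
We claim that two words of $R^*$ which are equal in $\Ext$ have a common
$S$-descendant. We use induction on their maximal degree $d$. For finite words
the claim follows from Corollary~\ref{cor:embed} and the confluence of $S_0$.
For $d>0$ write each of the two words in the form $x_0u_1x_1\cdots u_nx_n$
with blocks $u_i$ and short words $x_i\in R^*$. This defines two expressions
with the same value.

The system $S$ can imitate each cancellation. Indeed, if a factor $ux_iv$
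gives rise to one, then \eqref{match} yields $v=pwq$ and $\ov u=p'wq'$ with
$\ov{p'}x_ip=1$ in $H$. By induction $\ov{p'}x_ip$ rewrites to the empty word.
So $ux_iv$ rewrites to $\ov{q'}\,\ov w\,w\,q$, and then to $\ov{q'}q$. Hence
we may assume that both expressions are irreducible. By Theorem~\ref{thm:nf}
they have a common trimming. Trimming changes the factorization of a word, but
not the word. So we may assume that both words have the same blocks, and that
corresponding short words are equal in $H$. The claim follows by induction.

Now let $x\in W$. Every derivation from $x$ takes place inside finitely many
disjoint factors of $x$ which belong to $R^*$. To see this, follow the
derivation. The untouched pieces covered by a step are factors of a left-hand
side. So they lie in $R^*$, and they can be merged with the previously changed
parts which the step meets. Given two derivations, merge overlapping factors.
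We obtain $x=y_0f_1y_1\cdots f_ny_n$ with $f_i\in R^*$ such that both
derivations rewrite only the $f_i$. For each $i$ the two results lie in $R^*$
and are equal in $\Ext$. By the claim they have a common descendant.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba}
H.~Bass.
\newblock Group actions on non-Archimedean trees.
\newblock In {\em Arboreal Group Theory}, MSRI Publ.~19, pages 69--131.
Springer, 1991.

\bibitem{Br}
J.~L. Britton.
\newblock The word problem.
\newblock {\em Ann. of Math.}, 77:16--32, 1963.

\bibitem{DDM}
V.~Diekert, A.~J. Duncan, and A.~Myasnikov.
\newblock Geodesic rewriting systems and pregroups.
\newblock In {\em Combinatorial and Geometric Group Theory}, pages 55--91.
Birkh\"auser, 2010. arXiv:0906.2223.

\bibitem{DM}
V.~Diekert and A.~Myasnikov.
\newblock Group extensions over infinite words.
\newblock {\em Internat. J. Found. Comput. Sci.}, 23, 2012.
\newblock Statement numbers refer to the preprint arXiv:1011.2024 of November
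2010.

\bibitem{KMRS}
O.~Kharlampovich, A.~Myasnikov, V.~Remeslennikov, and D.~Serbin.
\newblock Groups with free regular length functions in $\Z^n$.
\newblock {\em Trans. Amer. Math. Soc.}, 364, 2012. arXiv:0907.2356.

\bibitem{LS}
R.~Lyndon and P.~Schupp.
\newblock {\em Combinatorial Group Theory}.
\newblock Springer, 2001.

\bibitem{MRS}
A.~Myasnikov, V.~Remeslennikov, and D.~Serbin.
\newblock Regular free length functions on Lyndon's free $\Z[t]$-group
$F^{\Z[t]}$.
\newblock {\em Contemp. Math.}, 378:37--77, 2005.

\bibitem{Ne}
M.~H.~A. Newman.
\newblock On theories with a combinatorial definition of ``equivalence''.
\newblock {\em Ann. of Math.}, 43:223--243, 1942.

\bibitem{St}
J.~Stallings.
\newblock {\em Group Theory and Three-Dimensional Manifolds}.
\newblock Yale University Press, 1971.

\end{thebibliography}

\end{document}
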